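\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Bigraded regular algebras of dimension 4 with 3 generators,
classified by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using no computer calculation, of Rogalski and
Zhang's classification of the properly $\mb{Z}^{\times 2}$-graded
Artin-Schelter regular domains of dimension 4 with three generators.
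Conjugation by one generator preserves a three-dimensional subspace of
the quotient division ring, and the eight families come from three normal
forms for this linear map and the quadratic relations of the subspace.
The normal forms also show that every member of these families is a
regular domain which is strongly noetherian, Auslander regular and
Cohen-Macaulay.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}
\label{sec0}

A connected graded algebra $A$ over a field $k$ is \emph{Artin-Schelter
regular} (AS-regular) of dimension $d$ if it has global dimension $d$ and
polynomial growth, and $\Ext^i_A(k,A)$ is one-dimensional for $i=d$ and
zero otherwise. We consider only algebras generated in degree 1. Those of
dimension three were determined in \cite{ASc, ATV1, ATV2}. A regular
domain of dimension four has 2, 3 or 4 generators \cite{LPWZ}, and here
classifications are available only under extra hypotheses; see the survey
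\cite{Ro}, and \cite{In} for recent progress on four generators.

One such hypothesis is that $A$ be \emph{properly
$\mb{Z}^{\times 2}$-graded}, meaning that $A_1=A_{1,0}\oplus A_{0,1}$ with
both summands nonzero. This was studied for two generators by Lu,
Palmieri, Wu and Zhang \cite{LPWZ}, for four by Zhang and Zhang \cite{ZZ},
and for three by Rogalski and Zhang \cite{RZ}. Following \cite{RZ}, call
$A$ a \emph{normal extension} if $A/(x)$ is AS-regular of dimension three
for some regular normal element $x\in A_1$. The purpose of this paper is
to give a simpler proof of their classification.

\begin{theorem}[{\cite[Theorem 0.1]{RZ}}]
\label{thm0.1}
Over an algebraically closed field of characteristic $0$, every properly
$\mb{Z}^{\times 2}$-graded AS-regular domain of dimension $4$ with three
generators is a normal extension or is isomorphic to a member of one of
the eight families
\[
\mc{A}(b,q),\quad \mc{B}(b),\quad \mc{C}(b),\quad \mc{D}(b,h),\quad
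\mc{E}(b,\gamma),\quad \mc{F}(b,\gamma),\quad \mc{G}(b,\gamma),\quad
\mc{H}(b),
\]
whose relations are written out in Examples \ref{ex3.2}, \ref{ex3.3} and
\ref{ex3.5}.
\end{theorem}

The original proof, which is the only one we know of, applies the diamond
lemma to relations with unknown coefficients. It divides into cases
according to the first relation and the leading term of the last. For the
main choice of leading term there are nineteen polynomial equations in
thirteen parameters, and these are solved with Maple. Rogalski and Zhang
report an unprinted check by hand of the most important case, while
another leading term is excluded only by computer.

Our proof has no Gr\"obner bases, and no unknown coefficients for the cubic
relations. Write $A_1=V\oplus kz$ with $\dim V=2$, and let $\sigma$ be
conjugation by $z$ in the quotient division ring. The Hilbert series shows
that $U=V+\sigma(V)$ is three-dimensional and $\sigma$-stable, and that its
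elements satisfy exactly three quadratic relations. Counting dimensions
gives two constraints on these relations [Lemmas \ref{lem2.2} and
\ref{lem2.3}]. The constraints leave three normal forms [Lemmas
\ref{lem3.1} and \ref{lem3.4}], and a change of basis turns these into the
eight families. For motivation, note that $A$ has the Hilbert series of
the Cox ring of the blowup of $\mb{P}^2$ at a point, with $z$ defining the
exceptional curve; passing to $U$ imitates blowing this curve down.
Beyond standard facts, the only input is the shape of the minimal
resolution of $k$ found in \cite{LPWZ}.

The normal forms also give the converse, which is proved in
\cite[Section 3]{RZ} one family at a time, partly with resolutions and
normal elements found by computer.

\begin{theorem}
\label{thm0.2}
Each member of the eight families is an AS-regular domain of dimension $4$,
and is strongly noetherian, Auslander regular and Cohen-Macaulay.
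\end{theorem}

\begin{corollary}[{\cite[Theorem 0.2]{RZ}}]
\label{cor0.3}
The last three properties hold for every noetherian, properly
$\mb{Z}^{\times 2}$-graded AS-regular algebra of dimension $4$ with three
generators.
\end{corollary}

No result of \cite{RZ} is assumed, but we owe several things to that paper
besides the theorems and the presentations of the families. The statements
of Lemmas \ref{lem1.1} and \ref{lem2.1} appear there, the former credited
to Smith and Zhang, and our proof of the latter begins as theirs does. The
monomials in Lemma \ref{lem4.1}, the use of Hilbert series to prove a
complex exact, and most of the normal elements in Section \ref{sec4} also
come from \cite{RZ}. Treating relations as multilinear forms, and the cubic
tensor $w$ used below, are ideas from \cite{ASc, ATV1}.

\section{\bf Preliminaries}
\label{sec1}

From now on $k$ is algebraically closed of characteristic $0$. For a
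finite-dimensional space $U$ we often write products in the tensor algebra
$T(U)$ by juxtaposition, and we regard tensors as multilinear forms on
$U^*$. Thus for $f\in U\otimes U$ and $\xi\in U^*$, the contractions
$f(\xi,-)$ and $f(-,\xi)$ lie in $U$. The \emph{rank} of $f$ is its rank as
a bilinear form. If $U$ is a subspace of a domain, no quadratic relation
among its elements has rank one.

We first dispose of normal elements of degree 1. The proof adapts the
splitting argument familiar from Serre's characterization of regular local
rings \cite[Theorem 2.2.7]{BH}.

\begin{lemma}
\label{lem1.1}
An AS-regular domain $A$ of dimension $4$ with a nonzero normal element
$x\in A_1$ is a normal extension.
\end{lemma}

\begin{proof}
Put $\bar A=A/(x)$ and $\fm=A_{\geq 1}$. Left multiplication by $x$ is
injective on $\fm$, so $\Tor_i^A(\bar A,\fm)=0$ for $i>0$. Since
$\pd_A\fm=3$, it follows that $\pd_{\bar A}\fm/x\fm\leq 3$. As
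$\fm x=x\fm$, the image of $x$ spans a trivial submodule of $\fm/x\fm$.
This submodule embeds in the semisimple quotient $\fm/\fm^2$, so it is a
direct summand. Hence $\pd_{\bar A}k\leq 3$, and $\bar A$ has global
dimension at most 3. The Rees lemma gives
$\Ext^i_{\bar A}(k,\bar A)\cong\Ext^{i+1}_A(k,A)$, and polynomial growth
passes to $\bar A$. So $\bar A$ is AS-regular of dimension 3.
\end{proof}

\begin{lemma}[{\cite[Proposition 1.4(b)]{LPWZ}}]
\label{lem1.2}
If $A$ is an AS-regular domain of dimension $4$ with three generators, the
minimal free resolution of $k$ has the form
\[
0\to A(-5)\to A(-4)^{\oplus 3}\to A(-3)^{\oplus 2}\oplus A(-2)^{\oplus 2}
\to A(-1)^{\oplus 3}\to A\to k\to 0.
\]
\end{lemma}

The next lemma restates two known criteria. It plays no part in the proof
of Theorem \ref{thm0.1}.

\begin{lemma}
\label{lem1.3}
\begin{enumerate}
\item
Let $\dim U=3$, and let $R\subset U\otimes U$ be a three-dimensional
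subspace with no element of rank one. Suppose that
$\sum a_if_i=\sum f_i'a_i'$ in $T(U)$ for some bases $(a_i)$, $(a_i')$ of
$U$ and $(f_i)$, $(f_i')$ of $R$. Then $B=T(U)/(R)$ is a domain with
$\dim B_m=\binom{m+2}{2}$.
\item
Let $A$ be connected graded of finite global dimension. Let
$g_1,\dots,g_n$ be homogeneous of positive degree, each normal modulo its
predecessors. Suppose that $A/(g_1,\dots,g_n)$ is, on each side, a finite
module over a commutative affine subalgebra. Then $A$ is strongly
noetherian, Auslander regular, Cohen-Macaulay, and AS-regular of dimension
$\operatorname{GKdim}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypothesis says that $B$ is standard in the sense of \cite{ATV1}.
For $0\neq\xi\in U^*$, the map $R\to U$, $f\mapsto f(\xi,-)$, has the same
rank as the tensor $\sum f_i'(\xi,-)a_i'=\sum\xi(a_i)f_i$. This is a nonzero
element of $R$, so the rank is at least 2; that is, $B$ is nondegenerate.
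A nondegenerate standard algebra is AS-regular of dimension 3
\cite[Theorem 1]{ATV1}. It therefore has the stated Hilbert function, and
is a noetherian domain \cite[Theorem 8.1]{ATV1}, \cite[Theorem 3.9]{ATV2}.

(b) The factor ring is PI and strongly noetherian. The strong noetherian
property lifts modulo a homogeneous normal element of positive degree
\cite[Proposition 4.9]{ASZ}, so $A$ has it. Every graded prime factor of
$A$ other than $k$ has a nonzero homogeneous normal element of positive
degree: take the first $g_i$ that survives or, if none does, a central
element of this prime PI ring. A noetherian connected graded algebra with
this property and with finite injective dimension $d$ is
Auslander-Gorenstein and Cohen-Macaulay of GK-dimension $d$
\cite[Theorem 0.2]{Zh}. Finally, a connected graded Auslander-Gorenstein
algebra satisfies the condition on $\Ext^i_A(k,A)$ \cite[Theorem 6.3]{Le}.
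\end{proof}

\section{\bf Reduction of $\mb{Z}^{\times 2}$-graded AS-regular algebras
to linear algebra}
\label{sec2}

Let $A$ be a properly $\mb{Z}^{\times 2}$-graded AS-regular domain of
dimension 4 with three generators. In view of Lemma \ref{lem1.1}, assume
that $A_1$ contains no nonzero normal element. After exchanging the two
gradings if necessary, $V=A_{1,0}$ has dimension 2 and $A_{0,1}=kz$. (The
generator $z$ is called $x_3$ in \cite{RZ}.)

\begin{lemma}
\label{lem2.1}
The bigraded Hilbert series of $A$ is
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\sum_{m,n}(\dim A_{m,n})X^mY^n=\frac{1}{(1-X)^2(1-Y)(1-XY)}.
\end{equation}
In particular, $A_{1,1}$, $A_{1,2}$, $A_{2,0}$, $A_{2,1}$, $A_{2,2}$,
$A_{3,3}$ have dimensions $3,3,3,5,6,10$ respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.2} there are two quadratic relations. Neither has
bidegree $(0,2)$, since $z^2\neq0$. They do not both have bidegree $(2,0)$,
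since a pencil of $2\times2$ matrices contains one of rank one. They do not
both have bidegree $(1,1)$, since then $zV=A_{1,1}=Vz$ and $z$ would be
normal. So their bidegrees are $(2,0)$ and $(1,1)$.

The minimal resolution of $k$ is bigraded. Let its last term be generated
in bidegree $\ell$, of total degree 5. Applying $\Hom_A(-,A)$ gives a shift
of the minimal resolution on the other side, so $\delta\mapsto\ell-\delta$
matches the bidegrees of $\Tor_i^A(k,k)$ with those of
$\Tor_{4-i}^A(k,k)$. Thus the cubic relations have bidegrees $\ell-(2,0)$
and $\ell-(1,1)$, and $\ell$ is $(2,3)$, $(4,1)$ or $(3,2)$. The first
choice gives $z^3=0$. With the second, the resolution gives
\[
\sum_m(\dim A_{m,0})X^m=(1-2X+X^2+X^3-X^4)^{-1}
=1+2X+3X^2+3X^3+2X^4+\cdots,
\]
and in a domain these dimensions cannot decrease. So $\ell=(3,2)$, and the
reciprocal of the Hilbert series is
\[
1-(2X+Y)+(X^2+XY+XY^2+X^2Y)-(2X^2Y^2+X^3Y)+X^3Y^2,
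\]
which factors as claimed.
\end{proof}

A domain of polynomial growth is an Ore domain \cite[Chapter 4]{KL}. Let
$Q$ be the quotient division ring of $A$, and put
\[
\sigma(a)=zaz^{-1}\quad(a\in Q),\qquad
V_n=\sigma^n(V)\quad(n\in\mb{Z}),\qquad U=V_0+V_1.
\]
Moving every $z$ in a word to the right shows that
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
A_{m,n}\,z^{-n}=\sum_{0\leq i_1\leq\dots\leq i_m\leq n}
V_{i_1}\cdots V_{i_m}.
\end{equation}
By Lemma \ref{lem2.1}, both $V_0+V_1$ and $V_0+V_1+V_2$ have dimension 3.
Hence \emph{$U$ is three-dimensional and $\sigma(U)=U$}. The $V_n$ are
planes in $U$, with $V_n\neq V_{n+1}$. Choose $\xi_n\in U^*$ with kernel
$V_n$.

Let $R$ be the kernel of multiplication $U\otimes U\to Q$. It is
$\sigma$-stable and has no element of rank one. Since $\dim A_{2,0}=3$, we
have $R\cap(V\otimes V)=k\rho$ for a tensor $\rho$ of rank two.

\begin{lemma}
\label{lem2.2}
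We have $\dim R=3$, and $f(\xi_n,\xi_{n+1})=0$ for all $f\in R$ and
$n\in\mb{Z}$.
\end{lemma}

\begin{proof}
The image of $U\otimes U$ in $Q$ contains $A_{2,2}z^{-2}$, which has
dimension 6. So $\dim R\leq3$. The tensors vanishing at $(\xi_0,\xi_1)$
form the eight-dimensional space $V_0\otimes U+U\otimes V_1$. Its image
$V_0V_0+V_0V_1+V_1V_1=A_{2,1}z^{-1}$ has dimension 5. So this space meets
$R$ in dimension 3, and hence contains $R$. Now apply powers of $\sigma$.
\end{proof}

\begin{lemma}
\label{lem2.3}
The vectors $\rho(-,\xi_1)$ and $\rho(\xi_{-1},-)$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $S=R\cap(V\otimes U)$. The elements of
$S\cap\sigma(S)\subset(V_0\cap V_1)\otimes U$ have rank at most one, so
$S\cap\sigma(S)=0$. Thus $2\dim S\leq3$. The same argument applies on the
other side, and therefore
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
R\cap(V\otimes U)=k\rho=R\cap(U\otimes V).
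\end{equation}

The image of $U^{\otimes3}$ in $Q$ contains $A_{3,3}z^{-3}$, so the kernel
has dimension at most $27-10=17$. It contains the nine-dimensional spaces
$U\otimes R$ and $R\otimes U$, which consequently share an element
$w\neq0$.

Since $w\in U\otimes R$, the tensor $w(\xi_{-1},-,-)$ lies in $R$. Since
$w\in R\otimes U$, Lemma \ref{lem2.2} gives $w(\xi_{-1},\xi_0,-)=0$, so this
tensor also lies in $V\otimes U$. By \eqref{E2.3.1},
$w(\xi_{-1},-,-)=\lambda\rho$ for some $\lambda\in k$. Symmetrically,
$w(-,-,\xi_1)=\mu\rho$. Hence
\[
\lambda\,\rho(-,\xi_1)=w(\xi_{-1},-,\xi_1)=\mu\,\rho(\xi_{-1},-).
\]
It remains to see that $\lambda\neq0$. Otherwise $w$ lies in
$(R\cap(V_{-1}\otimes U))\otimes U$, so $w=\sigma^{-1}(\rho)\otimes u$ for
some $u\in U$. A suitable contraction $w(\xi,-,-)$ is then an element of
$R$ of rank one, which is impossible.
\end{proof}

\section{\bf Classification of the linear data, and the eight families}
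\label{sec3}

Keep the notation of Section \ref{sec2}, and let $x$ span the line
$V_{-1}\cap V_0$. Then $\sigma(x)$ spans $V_0\cap V_1$. In other words,
\emph{the restrictions of $\xi_{-1}$ and $\xi_1$ to $V$ have kernels $kx$
and $k\sigma(x)$}. There are two cases, according to whether these lines
coincide.

In each case a lemma puts $(U,V,\sigma,R)$ into normal form. The examples
that follow it start from the normal form alone. They take place in the
skew polynomial ring
\[
B[z;\sigma],\qquad\text{where } B=T(U)/(R)\text{ and }za=\sigma(a)z
\text{ for } a\in B,
\]
and they exhibit a basis $x_1,x_2$ of $V$ such that $x_1,x_2,z$ satisfy the
defining relations $r_1,\dots,r_4$ of one of the algebras of \cite{RZ}. We
keep the names and parameters used there.

\subsection{Case $\sigma(x)\notin kx$}

\begin{lemma}
\label{lem3.1}
There is $\beta\in k^\times$ such that, with $\tau=\beta^{-1}\sigma|_U$ and
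$u_n=\tau^n(x)$, the following hold. The space $V$ has basis $u_0,u_1$, the
space $U$ has basis $u_0,u_1,u_2$, and
\[
u_3=tu_2-t\omega u_1+\omega u_0,\qquad
\rho_n:=u_n^2+u_{n+1}u_n+u_{n+1}^2-t\,u_nu_{n+1}\in R\quad(n\in\mb{Z}).
\]
Here either $\omega=1$ and $t\neq-1$, or $\omega$ is a primitive cube root
of $1$ and $t=0$.
\end{lemma}

\begin{proof}
The vectors $x$ and $y=\sigma(x)$ form a basis of $V$, which gives the
claims about bases. Write $\rho=a_1x^2+a_2yx+a_3y^2+a_4xy$. By Lemma
\ref{lem2.3}, $a_1x+a_2y$ and $a_2x+a_3y$ are dependent, so $a_1a_3=a_2^2$.
The determinant of $\rho$ is then $a_2(a_2-a_4)$, and it is nonzero. So
$a_1,a_2\neq0$ and we may take $a_1=1$. With $\beta=a_2^{-1}$ we get
$\rho=\rho_0$, where $t=-a_4/a_2\neq-1$. Hence every
$\rho_n=\tau^n(\rho)$ lies in $R$.

Write $u_3=\lambda u_2-\mu u_1+\omega u_0$, where $\omega=\det\tau\neq0$.
We may take $\xi_0$ and $\xi_1$ to be the coefficients of $u_2$ and of
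$u_0$ in the basis $u_0,u_1,u_2$. Their values are
\[
\begin{array}{c|cccccc}
 & u_{-1}&u_0&u_1&u_2&u_3&u_4\\ \hline
\xi_0& 1/\omega&0&0&1&\lambda&\lambda^2-\mu\\
\xi_1& \mu/\omega&1&0&0&\omega&\lambda\omega
\end{array}
\]
By Lemma \ref{lem2.2}, $\rho_n(\xi_0,\xi_1)=0$. For $n=2$ this says
$\lambda=t$, and for $n=-1$ it says $\mu=t\omega$. For $n=3$ it then reads
\[
0=t\omega+(t^2-t\omega)(\omega+t\omega)-t^3\omega=t\omega(1+t)(1-\omega).
\]
So $\omega=1$ or $t=0$. When $t=0$ we have, in $T(U)$,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\rho_nu_n-u_{n+1}\rho_n=u_n^3-u_{n+1}^3.
\end{equation}
Thus $u_0^3=u_3^3=\omega^3u_0^3$ in $Q$, and $\omega^3=1$.
\end{proof}

Write $t=1+q+q^{-1}$ and $\beta=qb$, where $q\neq0,-1$ and $b\neq0$. Put
\[
x_1=u_1-q^{-1}u_0,\qquad
x_2=\begin{cases}(qu_0-u_1)/(q^2b)&\text{if }q\neq1,\\
2u_0&\text{if }q=1.\end{cases}
\]
This is a basis of $V$. If $q\neq1$, then
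\[
q^2b(x_1x_2-qx_2x_1)=(q-1)\rho_0,\qquad x_1+q^2bx_2=(q-q^{-1})u_0,\qquad
x_1+bx_2=(1-q^{-2})u_1.
\]
So the equations $\rho_0=0$ and $zu_0=qb\,u_1z$ become
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
r_1:\ x_2x_1=\frac1q\,x_1x_2,\qquad
r_2:\ zx_2=-\frac{1}{q^2b}\,zx_1+x_1z+bx_2z.
\end{equation}
If $q=1$, then $x_1x_2+x_1^2-x_2x_1=\rho_0$, and the same two equations
become
\begin{equation}
\label{E3.1.3}\tag{E3.1.3}
r_1:\ x_2x_1=x_1x_2+x_1^2,\qquad r_2:\ zx_2=2bx_1z+bx_2z.
\end{equation}

\begin{example}[Families $\mc{A}$ with $q\neq-1$, and $\mc{H}$]
\label{ex3.2}
Let $\omega=1$, and let $R$ be the span of the $\rho_n$. The vector
\[
e=u_2-(t-1)u_1+u_0=\tau(x_1)-qx_1
\]
is fixed by $\tau$. For $v\in U$ put $[v]=ve-e\tau(v)\in U\otimes U$.
Expanding gives $\rho_0-\rho_1=[u_0+u_1]$, and so
$\rho_n-\rho_{n+1}=[(1+\tau)u_n]$ for all $n$. Since
$\det(1+\tau)=2(1+t)\neq0$ and $[e]=0$, we find that
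$R=k\rho_0\oplus[U]$, where $[U]=[V]$ has dimension 2.

It follows that $N=qb\,ez=zx_1-q^2bx_1z$ satisfies
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
zN=qb\,Nz,\qquad Nv=qb\,vN\quad(v\in V).
\end{equation}
With $v=x_1$, these two equations are
\begin{align*}
r_3:\ z^2x_1&=-q^3b^2x_1z^2+(q^2+q)b\,zx_1z,\\
r_4:\ zx_1^2&=-q^3b^2x_1^2z+(q^2+q)b\,x_1zx_1.
\end{align*}
For $q\neq1$ they and \eqref{E3.1.2} define $\mc{A}(b,q)$. For $q=1$ they
and \eqref{E3.1.3} define $\mc{H}(b)$.
\end{example}

\begin{example}[Family $\mc{F}$]
\label{ex3.3}
Let $t=0$, let $\omega$ be a primitive cube root of 1, and let $R$ be the
span of the $\rho_n$. Since $u_{n+3}=\omega u_n$, a basis of $R$ is
$\rho_0,\rho_1,\rho_2$. We may choose $q=\omega^2$. Then
\[
x_1=u_1-\omega u_0,\quad qbx_2=u_0-\omega u_1,\quad
\sigma(x_1)=b(\omega^2u_2-u_1),\quad \sigma^2(x_1)=\omega^2b^2(u_0-u_2).
\]
Substituting these gives, in $T(U)$,
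\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
\sigma^2(x_1)+b\sigma(x_1)=q^2b^3x_2,\qquad
\sigma^2(x_1)\sigma(x_1)+qb^4x_1x_2=b^3(\rho_0+\omega^2\rho_1+\rho_2).
\end{equation}
Multiply the first equation on the right by $\sigma(x_1)$ and use the
second. The result is $\sigma(x_1^2)=qb^3x_1x_2+q^2b^2x_2\sigma(x_1)$ in
$B$. Therefore
\[
r_3:\ z^2x_1=q^2b^3x_2z^2-b\,zx_1z,\qquad
r_4:\ zx_1^2=qb^3x_1x_2z+q^2b^2x_2zx_1.
\]
These relations and \eqref{E3.1.2} define $\mc{F}(b,\gamma)$, with
$\gamma=q$.
\end{example}

\subsection{Case $\sigma(x)=bx$ with $b\in k^\times$}

\begin{lemma}
\label{lem3.4}
Put $\tau=b^{-1}\sigma|_U$. There is a basis $x,y,y'$ of $U$, with
$V=kx+ky$, such that
\[
\tau(x)=x,\qquad\tau(y)=y',\qquad\tau(y')=\zeta^2y,
\]
and such that, with $p=y'-\zeta y$, the space $R$ has basis
\[
y^2-x^2,\qquad y'^2-x^2,\qquad f=px+\epsilon xp-cx^2.
\]
Here $\zeta^4=1$, $\epsilon=\pm1$, and $c=0$ unless
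$(\epsilon,\zeta)=(1,-1)$.
\end{lemma}

\begin{proof}
Every $V_n$ contains $x$. Choose $y\in V\setminus kx$ and write
$\rho=a_1y^2+a_2xy+a_3yx+a_4x^2$. If $a_1=0$ then $a_2a_3\neq0$, so
$xV=Vx$ in $A$. As $zx=bxz$, this would make $x$ normal. So we may take
$a_1=1$. By Lemma \ref{lem2.3}, $y+a_2x$ and $y+a_3x$ are dependent, whence
$a_2=a_3$. After completing the square and rescaling, $\rho=y^2-x^2$. Put
$y'=\tau(y)$.

By Lemma \ref{lem2.2},
$0=(\tau^2\rho)(\xi_0,\xi_1)=\xi_0(\tau^2y)\,\xi_1(\tau^2y)$. The second
factor is nonzero because $V_2\neq V_1$. So $V_2=V_0$, and
$\tau^2\rho=(\tau^2y)^2-x^2$ is a multiple of $\rho$. Comparing
coefficients gives $\tau^2y=\pm y$.

Since $V_2=V_0$, Lemma \ref{lem2.2} with $n=0,1$ says that no element of
$R$ involves $y'y$ or $yy'$. The image of $R$ in $(U/kx)^{\otimes2}$ thus
has basis $y^2,y'^2$, and the kernel of this projection is a $\tau$-stable
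line. Let it be spanned by $f=px+xp'-cx^2$, with $p,p'\in ky+ky'$. Both $p$
and $p'$ are nonzero, since $f$ has rank at least two. Writing
$\tau f=-\zeta f$, we get
\[
\tau p=-\zeta p,\qquad\tau p'=-\zeta p',\qquad(1+\zeta)c=0.
\]
On $ky+ky'$ the map $\tau$ is not a scalar, and its square is $\pm1$. So
this square is $\zeta^2$, and the $(-\zeta)$-eigenspace is spanned by
$y'-\zeta y$. After rescaling $f$, we have $p=y'-\zeta y$ and
$p'=\epsilon p$ for some $\epsilon\in k$.

Finally, $x^2=y^2=y'^2$ in $Q$, so $x^2$ commutes with $p$. Using $f=0$
twice,
\[
x^2p=px^2=\epsilon^2x^2p+(1-\epsilon)cx^3.
\]
Cancelling $x^2$ gives $\epsilon^2=1$ and $(1-\epsilon)c=0$.
\end{proof}

\begin{example}[Families $\mc{A}$ with $q=-1$, $\mc{B}$, $\mc{C}$,
$\mc{D}$, $\mc{E}$, $\mc{G}$]
\label{ex3.5}
Take any data as in Lemma \ref{lem3.4}; the conditions on $\zeta$ and $c$
make $R$ stable under $\tau$. Define $x_1,x_2$ by $x=x_1+bx_2$ and
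$y=x_1-bx_2$. The equations $y^2=x^2$ and $zx=bxz$ are then \eqref{E3.1.2}
with $q=-1$. Since $\sigma^2(x_1)=b^2(x+\zeta^2y)/2$, we have
\[
r_3:\ z^2x_1=\begin{cases}b^2x_1z^2&\text{if }\zeta=\pm1,\\
b^3x_2z^2&\text{if }\zeta=\pm\sqrt{-1}.\end{cases}
\]
Put $g=yx+\epsilon xy$. The equation $f=0$ says that
$zg=b^2(\zeta g+cx^2)z$. If $\epsilon=-1$, then $g=4bx_1x_2$ and
$x_1^2=xx_1+g/4$, so
\[
r_4:\ zx_1^2=\zeta b^3x_1x_2z+bx_1zx_1+b^2x_2zx_1.
\]
If $\epsilon=1$, then $g=2(x_1^2-b^2x_2^2)$ and $x^2=x_1^2+b^2x_2^2$. Thus
$4x_1^2=2x^2+g$, and
\[
r_4:\ zx_1^2=\tfrac14(2+2\zeta+c)b^2x_1^2z+\tfrac14(2-2\zeta+c)b^4x_2^2z.
\]
The algebras defined by $r_1,\dots,r_4$ are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\zeta=1&\zeta=-1&\zeta=\pm\sqrt{-1}\\ \hline
\epsilon=-1&\mc{C}(b)&\mc{B}(b)&\mc{E}(b,\zeta)\\
\epsilon=1&\mc{A}(b,-1)&\mc{D}\big(b,\,b^4(1+c/4)\big)&
\mc{G}\big(b,\,(1-\zeta)/2\big)
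\end{array}
\]
\end{example}

As the parameters vary, every member of the eight families occurs in one
of these three examples.

\section{\bf Proof of the main results}
\label{sec4}

To finish the classification we need to know that $A$ has no relations
beyond $r_1,\dots,r_4$.

\begin{lemma}
\label{lem4.1}
Let $A'=k\langle x_1,x_2,z\rangle/(r_1,\dots,r_4)$ belong to one of the
eight families, and let $s\in zx_1+Vz$. Then $(z)=A'z+A's$ and $zs\in A'z$.
Moreover, the monomials $x_1^ix_2^js^dz^l$ span $A'$.
\end{lemma}

\begin{proof}
Put $J=A'z+A's=A'z+A'zx_1$. Relation $r_2$ says that $zx\in Vz$, where
$V=kx_1+kx$. Hence $zV\subset J$. By $r_1$ we have
$x_1V\subset Vx_1=kx_1^2+kxx_1$, so $zx_1V\subset J$ by $r_4$ and $r_2$.
Thus $J$ is the two-sided ideal $(z)$. Relation $r_3$ gives $zs\in A'z$.

The subalgebra $C$ generated by $V$ is spanned by the $x_1^ix_2^j$, and
$A'=C+A's+A'z$. Substituting this equation into itself and using
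$zs\in A'z$, induction on degree gives $A'=\sum_dCs^d+A'z$. A second
induction gives $A'=\sum_{d,l}Cs^dz^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
If $A_1$ contains a nonzero normal element, apply Lemma \ref{lem1.1}.
Otherwise Lemmas \ref{lem3.1} and \ref{lem3.4} show that the data
$(U,V,\sigma,R)$ of $A$ are those of Example \ref{ex3.2}, \ref{ex3.3} or
\ref{ex3.5}. The natural homomorphism $B[z;\sigma]\to Q$ is the identity on
$V$ and $z$, so the relations $r_1,\dots,r_4$ of that example hold in $A$.
Hence a member $A'$ of one of the families maps onto $A$. The spanning
monomials of Lemma \ref{lem4.1} are counted by the series \eqref{E2.1.1},
so this map is an isomorphism.
\end{proof}

The rest of the paper concerns the converse.

\begin{lemma}
\label{lem4.2}
Each member $A'$ of the eight families embeds in the corresponding ring
$B[z;\sigma]$, and is a domain with Hilbert series \eqref{E2.1.1}.
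\end{lemma}

\begin{proof}
We first check the hypotheses of Lemma \ref{lem1.3}(a) for the three
examples.

In Example \ref{ex3.2}, write $\rho_0=v_1v_1'+v_2v_2'$ with $(v_i)$ and
$(v_i')$ bases of $V$. Then
\[
e\rho_1+\sum v_i[v_i']=\rho_0e-\sum[v_i]\tau(v_i').
\]
An element $\lambda\rho_0+[v]$ of $R$ with $\lambda\neq0$ has rank two even
modulo $e$, and $[v]$ has rank two for $0\neq v\in V$.

In Example \ref{ex3.3}, summing \eqref{E3.1.1} gives
$\sum_{n=0}^2u_{n+1}\rho_n=\sum_{n=0}^2\rho_nu_n$. Read indices modulo 3.
A tensor of rank one that involves $u_{n+2}u_{n+1}$ and $u_{n+1}u_n$ also
involves $u_{n+2}u_n$, which no element of $R$ does. So an element of $R$
of rank one would be a multiple of a single $\rho_n$, and these have rank
two.

In Example \ref{ex3.5} we have $\epsilon c=c$, and so
\[
y'(y'^2-x^2)-\zeta y(y^2-x^2)-\epsilon xf
=(y'^2-x^2)y'-\zeta(y^2-x^2)y-fx.
\]
An element of $R$ in which $f$ occurs involves $y'x$ and $xy$ but not
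$y'y$. The other elements are diagonal matrices of trace zero. Neither kind
has rank one.

Thus $B$ is a domain with $\dim B_m=\binom{m+2}{2}$, and $B[z;\sigma]$ is a
domain. Consider the homomorphism $A'\to B[z;\sigma]$. For $n\geq m$, the
computation \eqref{E2.1.2} shows that the image of $A'_{m,n}$ contains
\[
(V_0+V_1)(V_1+V_2)\cdots(V_{m-1}+V_m)z^n=B_mz^n.
\]
Exactly $\binom{m+2}{2}$ of the monomials in Lemma \ref{lem4.1} have this
bidegree, so their images are linearly independent. Right multiplication
by $z^m$ gives the same conclusion for $n<m$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $A$ belong to one of the families. By Lemma \ref{lem4.2} it is a domain
of GK-dimension 4. The algebra $C=A/(z)=k\langle x_1,x_2\rangle/(r_1)$ is a
quantum or Jordan plane, so it has global dimension 2. Take $s$ as in Lemma
\ref{lem4.1}, write $zs=s'z$, and form the complex of left modules
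\[
0\to A(-1,-2)\xrightarrow{\ (s',\,-z)\ }A(0,-1)\oplus A(-1,-1)
\xrightarrow{\ \binom{z}{s}\ }A\to C\to0.
\]
The first map is injective because $A$ is a domain, and the complex is
exact at $A$ and $C$ by Lemma \ref{lem4.1}. The product of \eqref{E2.1.1}
with $1-Y-XY+XY^2$ is $(1-X)^{-2}$, the Hilbert series of $C$. So the
remaining homology vanishes too. Hence $\pd_Ak\leq\pd_AC+\pd_Ck\leq4$, and
$A$ has finite global dimension. It now suffices to give a sequence of
elements as in Lemma \ref{lem1.3}(b).

In Example \ref{ex3.2}, take $N,z,x_1,x_2$. The element $N$ is normal by
\eqref{E3.2.1}. Modulo $N$ we have $zx_1=q^2bx_1z$ and $zu_0=qb\,u_1z$, so
$z$ is normal. Next, $x_1$ is normal in $C$, and $C/(x_1)=k[x_2]$.

In Example \ref{ex3.5}, take $x^2,\ z^2,\ g,\ zy+yz$. The first two are
normal because $x^2=y^2$, $zx=bxz$ and $\sigma^2(V)=V$. Modulo these,
$xg=\epsilon gx$, $yg=\epsilon gy$ and $zg=\zeta b^2gz$. Modulo $g$ as well,
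$zy+yz$ commutes with $y$ and $z$ and skew-commutes with $x$. The last
factor ring is generated by three skew-commuting elements of square zero,
so it is finite-dimensional.

In Example \ref{ex3.3}, take $z^3,\ u_0^3,\ x_1^2x_2$. The first is normal
because $\sigma^3$ is a scalar on $U$, and the second because
$u_0^3=u_1^3$ by \eqref{E3.1.1}. The third skew-commutes with $x_1$ and
$x_2$. It also skew-commutes with $z$: writing $\sim$ for equality up to a
nonzero scalar, \eqref{E3.3.1} gives
$x_1x_2\sim\sigma^2(x_1)\sigma(x_1)$, and so
\[
\sigma(x_1^2x_2)\sim\sigma\big(\sigma^2(x_1)\sigma(x_1)x_1\big)
\sim x_1\sigma^2(x_1)\sigma(x_1)\sim x_1^2x_2.
\]
By the quantum binomial theorem $u_0^3\sim x_1^3+b^3x_2^3$, so
$x_1^5=x_2^4=z^3=0$ in the factor ring $\bar A$. As $\sigma|_U$ is
diagonalizable, it has an eigenvector $v\in\sigma(x_1)+V$. The element
$s=vz$ skew-commutes with $z$, and Lemma \ref{lem4.1} now shows that
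$\bar A$ is a finite right module over the subalgebra generated by $s$.
Passing to the opposite ring amounts to replacing $u_n,\beta,\omega$ by
$u_{1-n},\beta^{-1},\omega^{-1}$, and the images of $V$ and of $z$ still
generate finite-dimensional subalgebras of $\bar A^{\mathrm{op}}$. So the
same argument gives finiteness on the left.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.3}]
A noetherian AS-regular algebra of dimension 4 is a domain
(\cite[Theorem 3.9]{ATV2} and \cite[Section 1]{LPWZ}). Theorems
\ref{thm0.1} and \ref{thm0.2} therefore leave only the normal extensions.
Regular algebras of dimension 3 have the three properties, and the
properties lift modulo a homogeneous regular normal element of positive
degree; see \cite[Section 4]{ASZ} and \cite[Sections 5 and 6]{Le}.
\end{proof}

\begin{remark}
\label{rem4.3}
After Lemma \ref{lem2.1}, the classification used only the Hilbert series
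of $A$ and the absence of zero divisors and of normal elements of degree 1.
Hence any bigraded domain generated in degree 1 with Hilbert series
\eqref{E2.1.1} and with no nonzero normal element of degree 1 belongs to
one of the eight families, and is automatically AS-regular.
\end{remark}

\end{document}
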